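\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}

\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\T{\mathbb{T}}
\newcommand\C{\mathbb{C}}
\newcommand\one{\mathbf{1}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\CT{\mathcal{C}_{\T}}
\newcommand\bG{\mathrm{b}G}
\newcommand\spec{\sigma_{\mathrm{p}}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Rep{\operatorname{Rep}}
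\newcommand\fix{\mathrm{fix}}

\begin{document}

\title[Compactifications of Groupoids]{Compactifications of Groupoids and a topological Halmos--von Neumann Theorem without Sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anglewitz, Hermle and Kreidler classified the relatively ergodic actions with relative discrete spectrum of an open abelian group bundle, provided that they admit a continuous section. We remove this proviso. The complete invariant is the point spectrum together with an extension class of sheaves, and every class occurs.

We also extend the classification to normal actions of non-abelian group bundles and of arbitrary topological groupoids with $\sigma$-compact, locally compact unit space. The main tool is a Peter--Weyl theorem for proper groupoids that requires neither a Haar system nor an open source map.
\end{abstract}

\maketitle

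\section*{Introduction}

For an abelian topological group, the topological Halmos--von Neumann theorem makes three statements about ergodic systems with discrete spectrum. They are determined by their point spectrum (\emph{uniqueness}), every subgroup of the dual group is a point spectrum (\emph{realization}), and they are rotations on group compactifications (\emph{representation}).

Anglewitz, Hermle and Kreidler \cite{AHK} proved a relative version for an open abelian group bundle $p\colon G\to M$ over a locally compact space. A system is now an action of $G$ on an open proper bundle $K\to M$, and subgroups of the dual group become well-supported subsheaves of the sheaf $\cD_p$ of local characters. Their theorem covers the systems for which $K\to M$ has a continuous section. Our first result covers all systems. Let $\CT$ be the sheaf of continuous $\T$-valued functions on $M$.

\begin{theoremA}
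Let $p\colon G\to M$ be an open abelian group bundle over a locally compact space. The isomorphism classes of relatively ergodic systems with relative discrete spectrum, in the sense of \cite{AHK}, correspond bijectively to the pairs
\[
(\Lambda,e),\qquad \Lambda\subseteq\cD_p \text{ a well-supported subsheaf},\quad e\in\Ext^1(\Lambda,\CT).
\]
A system has a continuous section if and only if $e=0$.
\end{theoremA}

The theorem of \cite{AHK} is thus the case $e=0$. The article \cite{AHK} closes by asking for a version for non-abelian group bundles, and for a theory that contains both group bundles and topologically ergodic groupoids, possibly for arbitrary groupoids. Our second result provides both.

Let $G$ be a topological groupoid with locally compact unit space $M$. Let $R$ be the smallest closed equivalence relation on $M$ containing the orbit relation, and let $\pi\colon M\to N\coloneqq M/R$ be the quotient map. We make one assumption:
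\begin{equation}\tag{$*$}\label{star}
\text{every point of $M$ lies in a $\sigma$-compact open $R$-saturated set.}
\end{equation}
It holds for every group bundle, and for every groupoid with $\sigma$-compact unit space. Example \ref{exstar} shows that it cannot be omitted. The dual sheaf $\cD_G$ now consists of the unitary representations of $G$ on vector bundles over saturated open sets.

\begin{theoremB}
Let $G$ be a topological groupoid satisfying \eqref{star}.
\begin{enumerate}[(i)]
\item The compactifications of $G$ are classified by the grouplike subsheaves of $\cD_G$. The open ones correspond to the well-supported subsheaves.
\item A system has relative discrete spectrum if and only if its action factors through a compactification. Its eigenfunctions, with their abstract tensor operations, then form a complete isomorphism invariant.
\item The normal systems are the principal spaces of open compactifications. They are classified by the pairs $(\cF,[\omega])$, where the point spectrum $\cF$ is any well-supported grouplike subsheaf and $[\omega]$ is any isomorphism class of fiber functors on $\cF$.
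\item Given a continuous section $\eta$ of $\pi$, the normal systems with a distinguished section over $\eta$ are rotations, and they are classified by their point spectrum alone.
\end{enumerate}
\end{theoremB}

Normality is the usual strengthening of ``ergodic with discrete spectrum'' in the non-abelian theory, and it is needed already for groups \cite{Zim,HK}. For open abelian group bundles the normal systems are exactly those of Theorem A. Without sections, the point spectrum alone gives neither uniqueness nor realization (Examples \ref{exunique} and \ref{exreal}).

\subsection*{Related Results and Context}
Normal extensions were classified in ergodic theory by Zimmer \cite{Zim}. For groups, the topological classification by grouplike subsets of the dual is due to Hermle and Kreidler \cite{HK}, whose terminology we adapt. A theory for topologically ergodic groupoids, where $N$ is a point, is announced in \cite{AHK} as part of Hermle's thesis, which we have not seen. Edeko and Kreidler \cite{EK} characterized the actions of such groupoids that have a compact enveloping groupoid. Theorem B(ii) needs no ergodicity of the base. Systems without sections appear in Edeko's work \cite{Ede}. Principal bundles of a fixed compact abelian group, not necessarily locally trivial, are classified in \cite{SW}. The correspondence between torsors and fiber functors is a standard Tannakian idea \cite{DM}, as is the use of spectral functors as invariants of actions \cite{Nes}.

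Local extension of isotropy representations was proved for open compact group bundles in \cite{EJK}. Trentinaglia \cite{Tre} proved it, together with a Tannaka reconstruction theorem, for proper groupoids with a continuous Haar system. The groupoids arising here need not have one. Like \cite{Tre}, we use recursive averaging, and our correction step is modeled on Johnson's \cite{Joh}. However, we average on one orbit at a time and then patch. The patching resembles the proof that the real condensed cohomology of compact spaces vanishes \cite[Lecture III]{Sch}.

\subsection*{Organization of the Article}
Section \ref{secpre} fixes conventions. Section \ref{secharm} proves the extension theorem for proper groupoids. Section \ref{seccomp} classifies compactifications, which gives Theorem B(i). Section \ref{secsys} treats systems. It contains the rest of Theorem B (Theorems \ref{thmrep}, \ref{thmunique}, \ref{thmnormal}, \ref{thmmain} and \ref{thmpointed}) and then Theorem A (Theorem \ref{thmabelian}).

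\section{Preliminaries}\label{secpre}

\subsection{Spaces over a Base}
Compact and locally compact spaces are Hausdorff. Let $Y$ be locally compact and let $Z\to Y$ be continuous, with fibers $Z_y$. We call $Z$ \textbf{proper} over $Y$ if $Z$ is Hausdorff and compact sets have compact preimages. Then $Z$ is locally compact, and a net in $Z$ whose image converges has a convergent subnet. We use the following elementary facts freely (cf.\ \cite[Subsection 1.3]{AHK}).
\begin{enumerate}[(i)]
\item A continuous map over $Y$ from a proper space to a Hausdorff space is closed. If it is bijective, it is a homeomorphism.
\item If $Z$ is proper over $Y$, a lift $T\to Z$ of a continuous map $T\to Y$ is continuous as soon as its graph is closed.
\item A surjection $Z\to Y$ is open if and only if, whenever $y_\alpha\to y$ and $z\in Z_y$, there are $z_\beta\in Z_{y_\beta}$ along a subnet with $z_\beta\to z$.
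\item Arbitrary fiber products of proper spaces over $Y$ are proper.
\end{enumerate}

If $Z$ is proper over an open subset $Y'\subseteq Y$, its \textbf{extension by points} is $Z^+\coloneqq Z\sqcup(Y\setminus Y')$. Its topology is generated by the open subsets of $Z$ and the preimages of open subsets of $Y$. It is proper over $Y$. A lift to $Z^+$ of a continuous map into $Y$ is continuous if and only if it is continuous on the preimage of $Y'$.

\subsection{Groupoids and Representations}
Let $H$ be a topological groupoid over $X$, that is, with unit space $X$. We write $s,r$ for source and range, $1_x$ for the units, $H_x^y$ for the set of arrows from $x$ to $y$, and $H|_A$ for the set of arrows with source and range in $A$. We call $H$ \textbf{proper} if $X$ is locally compact and $H$ is proper over $X\times X$ via $(r,s)$. Then $H|_A$ is compact for compact $A$. The orbit space of a compact groupoid is compact, since the orbit relation is closed. If a proper groupoid $H$ acts continuously on a proper space $K$ over $X$, then the action groupoid $H\ltimes K$ over $K$ is proper.

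A \textbf{representation} of $H$ is a locally trivial Hermitian vector bundle $V\to X$ with finite-dimensional fibers and a continuous action of $H$ by unitaries. A section $v$ is \textbf{invariant} if $hv(s(h))=v(r(h))$ for all $h$. Sections and intertwiners are continuous. We write $\one$ for the trivial line bundle with trivial action.

\subsection{Compact Groups}
Let $L$ be a compact group and $\Rep(L)$ its category of finite-dimensional unitary representations. We need the following classical results; see \cite[Chapter 5]{Fol} for the Peter--Weyl theory and \cite{Mug} for (T).
\begin{enumerate}
\item[(P1)] Matrix coefficients are dense in $\mathrm C(L)$. On a compact $L$-space, the continuous equivariant maps to objects of $\Rep(L)$ separate points.
\item[(P2)] Suppose that a class of representations contains the trivial one, is closed under sums, tensor products and conjugates, and separates the points of $L$. Then every object of $\Rep(L)$ embeds isometrically into a member of the class.
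\item[(T)] Let $\omega$ be a $\C$-linear, adjoint-preserving symmetric tensor functor, with unitary structure maps, from $\Rep(L)$ to finite-dimensional Hilbert spaces. Then there is a unitary tensor isomorphism from $\omega$ to the forgetful functor, and $L$ acts simply transitively on the set of these isomorphisms.
\end{enumerate}

\section{Harmonic Analysis on Proper Groupoids}\label{secharm}

This section is devoted to the following result. No map in it is assumed to be open.

\begin{theorem}\label{thmext}
Let $H$ be a proper groupoid over a $\sigma$-compact space $X$.
\begin{enumerate}[(i)]
\item Let $V$ be a representation of $H$ and let $A\subseteq X$ be compact. Every $H|_A$-invariant section of $V|_A$ extends to an invariant section of $V$.
\item Let $W$ be an invariant open neighborhood of $x\in X$. Every object of $\Rep(H_x^x)$ is the fiber at $x$ of a representation of $H|_{W'}$, for some $\sigma$-compact invariant open set $W'$ with $x\in W'\subseteq W$.
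\end{enumerate}
\end{theorem}

We first prove three lemmas on compact groupoids. They rest on a simple observation. A strict inequality between continuous functions of units, arrows or composable pairs that holds over a closed invariant set also holds over an invariant neighborhood of that set. Indeed, the points where it fails form a compact set, whose image in the orbit space is closed.

\begin{lemma}\label{lemsec}
Theorem \ref{thmext}(i) holds if $H$ is compact.
\end{lemma}
\begin{proof}
Let $v$ be the given section and let $B\coloneqq r(s^{-1}(A))$. The formula $v(r(h))\coloneqq hv(s(h))$, for $s(h)\in A$, extends $v$ to an invariant section over $B$. It is continuous because $r\colon s^{-1}(A)\to B$ is a quotient map. Extend it to a section $v$ over $X$ by Tietze's theorem, and consider the defect
\[
\delta\coloneqq\sup_{h\in H}\|hv(s(h))-v(r(h))\|.
\]
Suppose $\delta>0$. We construct a section $v_1$ with defect at most $\delta/2$, with $\|v_1-v\|_\infty\le2\delta$, and with $v_1=v$ on $B$. Iterating this gives a uniformly convergent sequence whose limit is the required section.

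For an orbit $O\subseteq B$ put $v_O\coloneqq v$. For any other orbit $O$, pick $x_0\in O$ and average $v(x_0)$ over $H_{x_0}^{x_0}$. Extend the resulting vector invariantly to $O$ as above, and then continuously to a section $v_O$ over $X$. On $O$ we have $\|v_O-v\|\le\delta$.

In both cases there is an invariant open neighborhood $W_O$ of $O$ on which $\|v_O-v\|<2\delta$ and $v_O$ has defect less than $\delta/2$. If $O\not\subseteq B$, choose $W_O$ disjoint from $B$. The orbit space provides a finite partition of unity $(\phi_i)$ of invariant functions subordinate to sets $W_{O_i}$. Take $v_1\coloneqq\sum_i\phi_iv_{O_i}$.
\end{proof}

Call a continuous map $u\colon H\to\mathrm M_d(\C)$ \textbf{symmetric} if $u(h^{-1})=u(h)^*$ for all $h$. Its \textbf{defect} is the supremum of the operator norms $\|u(gh)-u(g)u(h)\|$. If $u$ is symmetric with defect zero, then the ranges of the projections $u(1_x)$ form a representation of $H$.

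\begin{lemma}\label{lemstab}
There is an absolute constant $\delta_0>0$ with the following property. Let $H$ be a compact groupoid and $B$ a closed invariant set of units. Let $u\colon H\to\mathrm M_d(\C)$ be symmetric, with $\|u\|_\infty\le3/2$ and defect at most $\delta_0$, and multiplicative on $H|_B$. Then there is a symmetric multiplicative map on $H$ that agrees with $u$ on $H|_B$.
\end{lemma}
\begin{proof}
Assume more generally that $\|u\|_\infty\le2$ and that $u$ has defect at most $\delta\in(0,1]$. We construct a symmetric $u_1$ with
\begin{equation}\label{step}
u_1=u\text{ on }H|_B,\qquad\|u_1-u\|_\infty\le C\delta,\qquad\text{defect of }u_1\le C\delta^2,
\end{equation}
where $C\ge1$ is absolute. With $\delta_0\coloneqq1/(4C)$ the step can then be iterated. The defects are at most $4^{-j}\delta_0$ and the total change is at most $1/3$, so the iterates converge uniformly to the required map. All implied constants below are absolute.

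\emph{Correction on one orbit.} Put $D(g,h)\coloneqq u(gh)-u(g)u(h)$ and $e(x)\coloneqq u(1_x)$. Expanding gives
\begin{equation}\label{cocycle}
u(g)D(h,k)-D(gh,k)+D(g,hk)-D(g,h)u(k)=0.
\end{equation}
For a matrix-valued function $b$ let $\partial b(g,h)\coloneqq u(g)b(h)-b(gh)+b(g)u(h)$. Then
\[
(u+b)(gh)-(u+b)(g)\,(u+b)(h)=D(g,h)-\partial b(g,h)-b(g)b(h).
\]
So on a given orbit $\Omega$ we look for $b=O(\delta)$ with $\partial b=D+O(\delta^2)$.

Fix $x_0\in\Omega$. For $x\in\Omega$ let $\lambda^x$ be the image of the Haar probability measure of $H_{x_0}^{x_0}$ under $l\mapsto al$, where $a\in H_{x_0}^x$ is arbitrary. Then $h\lambda^{s(h)}=\lambda^{r(h)}$. On $H|_\Omega$ define
\[
b_1(g)\coloneqq\int D(g,k)u(k^{-1})\,\mathrm d\lambda^{s(g)}(k),\qquad b_2(g)\coloneqq-D(g,1_{s(g)})\bigl(1-e(s(g))\bigr).
\]
The function $b_1$ is continuous, since its pullback to the compact space of pairs $(g,a)$ with $a\in H_{x_0}^{s(g)}$ is continuous.

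Let $x=s(h)$. Multiply \eqref{cocycle} on the right by $u(k^{-1})$ and integrate against $\lambda^x$. Since $u(k^{-1})=u((hk)^{-1})u(h)+O(\delta)$ and $u(k)u(k^{-1})=e(x)+O(\delta)$, we get
\[
\partial b_1(g,h)=D(g,h)e(x)+O(\delta^2).
\]
For $k=1_x$, equation \eqref{cocycle} reads $D(gh,1_x)-u(g)D(h,1_x)=D(g,h)(1-e(x))$. Also $(1-e(r(h)))u(h)=D(1_{r(h)},h)$. Hence
\begin{align*}
\partial b_2(g,h)&=D(g,h)(1-e(x))^2-D(g,1_{s(g)})D(1_{r(h)},h)\\
&=D(g,h)(1-e(x))+O(\delta^2).
\end{align*}
Thus $b\coloneqq b_1+b_2$ satisfies $\partial b=D+O(\delta^2)$. So does $b^\dagger(g)\coloneqq b(g^{-1})^*$, because $\partial b^\dagger(g,h)=\partial b(h^{-1},g^{-1})^*$ and $D(g,h)=D(h^{-1},g^{-1})^*$. Extend $b$ continuously to $H$ and put $u_\Omega\coloneqq u+(b+b^\dagger)/2$. For orbits $\Omega\subseteq B$ put $u_\Omega\coloneqq u$ instead.

\emph{Patching.} Over an invariant open neighborhood of $\Omega$, the symmetric map $u_\Omega$ is within $O(\delta)$ of $u$ and has defect $O(\delta^2)$. If $\Omega\not\subseteq B$, take this neighborhood disjoint from $B$. Choose a subordinate finite invariant partition of unity $(\phi_i)$, write $w_i\coloneqq u_{\Omega_i}$, and put $u_1\coloneqq\sum_i\phi_iw_i$. The $\phi_i$ are constant on orbits, so
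\begin{align*}
u_1(gh)-u_1(g)u_1(h)={}&\sum_i\phi_i\bigl(w_i(gh)-w_i(g)w_i(h)\bigr)\\
&+\frac12\sum_{i,j}\phi_i\phi_j\bigl(w_i(g)-w_j(g)\bigr)\bigl(w_i(h)-w_j(h)\bigr).
\end{align*}
Both sums are $O(\delta^2)$, and \eqref{step} follows.
\end{proof}

\begin{lemma}\label{lemrep}
Let $H$ be a compact groupoid and $A$ a closed set of units. Every representation $V$ of $H|_A$ extends to a representation over a closed invariant neighborhood of $A$.
\end{lemma}
\begin{proof}
Let $P\coloneqq s^{-1}(A)$ and $B\coloneqq r(P)$. The relation $r(k)=r(k')$ is a compact groupoid over $P$ with trivial isotropy. It acts on $s^*V$, the pair $(k,k')$ acting by $k^{-1}k'$. By Lemma \ref{lemsec} every vector of $s^*V$ lies on an invariant section. By compactness, finitely many invariant sections span all fibers. They give a continuous family of surjections $a(k)\colon\C^d\to V_{s(k)}$ with
\begin{equation}\label{equiv}
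a(k)=k^{-1}k'a(k')\qquad\text{whenever }r(k)=r(k').
\end{equation}
Replacing $a$ by $(aa^*)^{-1/2}a$, we may assume $aa^*=1$.

The map $(k,l)\mapsto kl^{-1}$, defined for $k,l\in P$ with $s(k)=s(l)$, is a quotient map onto $H|_B$. By \eqref{equiv}, the formula $u(kl^{-1})\coloneqq a(k)^*a(l)$ gives a well-defined map on $H|_B$. It is continuous, symmetric and multiplicative. For $h\in H_x^y$ with $x,y\in A$ we have $u(h)=a(1_y)^*h\,a(1_x)$. So the isometries $a(1_x)^*$ identify $V$ with the representation defined by $u$ over $A$.

Extend $u$ to a symmetric map on $H$, by Tietze's theorem and symmetrization. Over a small closed invariant neighborhood of $B$, its norm is at most $3/2$ and its defect is at most $\delta_0$. Now apply Lemma \ref{lemstab}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmext}]
Choose compact sets $X_j$ with $X_j\subseteq\operatorname{int}X_{j+1}$ and union $X$. For (i), start with $X_0=A$ and apply Lemma \ref{lemsec} to $H|_{X_1},H|_{X_2},\dots$ in turn.

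For (ii), start with $X_0=A_0=\{x\}$. Suppose that the representation has been extended to a compact set $A_j\subseteq W\cap X_j$. By Lemma \ref{lemrep} it extends to a compact $H|_{X_{j+1}}$-invariant neighborhood $A_{j+1}$ of $A_j$ in $X_{j+1}$, which we may shrink to lie in $W$. Then $A_j\subseteq\operatorname{int}A_{j+1}$ in $X$. Hence $W'\coloneqq\bigcup_jA_j$ is open, invariant and $\sigma$-compact, and the representations glue over it.
\end{proof}

\section{Classification of Groupoid Compactifications}\label{seccomp}

From now on $G$ is a topological groupoid over a locally compact space $M$ satisfying \eqref{star}, and $R$, $N$, $\pi$ are as in the introduction. The letters $U,U'$ denote open subsets of $N$. We write $M_U\coloneqq\pi^{-1}(U)$ and $G_U\coloneqq G|_{M_U}$, and we use the subscript $U$ in the same way for other groupoids and spaces over $M$.

The relation $R$ is a proper groupoid. By \eqref{star} and Theorem \ref{thmext}(ii), the sets $U$ with $M_U$ $\sigma$-compact form a base of $N$. We pass to such a set whenever we apply Theorem \ref{thmext}.

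\subsection{Groupoid Compactifications}

\begin{definition}
A \textbf{compactification} of $G$ is a pair $(H,c)$, where $H$ is a proper groupoid over $M$ and $c\colon G\to H$ is a continuous homomorphism over the identity of $M$, such that $H$ is the only closed subgroupoid of $H$ containing $c(G)$. A \textbf{morphism} $(H_1,c_1)\to(H_2,c_2)$ is a continuous homomorphism $\Phi$ with $\Phi c_1=c_2$.
\end{definition}

A morphism is surjective, since its image is a closed subgroupoid. It is unique, since the equalizer of two morphisms is a closed subgroupoid. The orbit relation of $H$ is a closed equivalence relation, so it contains $R$. It equals $R$, because $(r,s)^{-1}(R)$ is a closed subgroupoid containing $c(G)$. We call the compactification \textbf{open} if $(r,s)\colon H\to R$ is open. For open abelian group bundles, the open compactifications are the compactifications of \cite{AHK}.

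\begin{lemma}\label{lemequiv}
Let $(H,c)$ be a compactification. Let $H_U$ act continuously on two Hausdorff spaces $Z,Z'$ over $M_U$, where $Z\to M_U$ is an open surjection. Then every continuous $G_U$-equivariant map $f\colon Z\to Z'$ over $M_U$ is $H_U$-equivariant.
\end{lemma}
\begin{proof}
Let $S$ be the set of $h\in H_U$ with $f(hz)=hf(z)$ for all $z\in Z_{s(h)}$. It is a subgroupoid containing $c(G_U)$. If $h_\alpha\to h$ with $h_\alpha\in S$, then each $z\in Z_{s(h)}$ is the limit of points $z_\beta\in Z_{s(h_\beta)}$ along a subnet. So $S$ is closed in $H_U$. Hence $S\cup(H\setminus H_U)$ is a closed subgroupoid containing $c(G)$, and $S=H_U$.
\end{proof}

In particular, an action of $G_U$ on such a space $Z$ factors through at most one continuous action of $H_U$. Taking $H=R$ shows that the continuous invariant functions on $M_U$ are the continuous functions on $U$.

\subsection{The Dual Sheaf and its Grouplike Subsheaves}

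\begin{definition}
The \textbf{dual sheaf} $\cD_G$ assigns to $U$ the category $\cD_G(U)$ of representations of $G_U$. A \textbf{grouplike subsheaf} $\cF$ assigns to each $U$ a full subcategory $\cF(U)\subseteq\cD_G(U)$ such that:
\begin{enumerate}[(i)]
\item $V\in\cF(U)$ if and only if each point of $U$ has a neighborhood $U'\subseteq U$ with $V|_{M_{U'}}\in\cF(U')$;
\item $\cF(U)$ contains $\one$ and is closed under finite sums, tensor products and conjugates;
\item if $V\in\cF(U)$ and $W\to V$ is an isometric intertwiner, then $W\in\cF(U)$.
\end{enumerate}
For $V\in\cD_G(U)$ and $x\in M_U$, let $V_x^{\fix}$ be the space of values at $x$ of invariant sections over sets $M_{U'}\ni x$. We call $\cF$ \textbf{well-supported} if $x\mapsto\dim V_x^{\fix}$ is locally constant for every $V$ in $\cF$.
\end{definition}

For a local character $\chi$ of a group bundle, $V_x^{\fix}\neq0$ means that $\chi$ is trivial near $x$. So in this case we recover the condition of \cite{AHK} that the support of $\chi$ is clopen. Representations form a set up to isomorphism, and we choose representatives when forming products over them.

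For a compactification $(H,c)$, let $(c^*\cD_H)(U)$ consist of the representations of $G_U$ that factor through a representation of $H_U$. By Lemma \ref{lemequiv}, the factorization is unique and all intertwiners are $H_U$-equivariant. Therefore $c^*\cD_H$ is a grouplike subsheaf. For (iii), if $T\colon W\to V$ is an isometric intertwiner, then $TT^*$ is $H_U$-equivariant, so $h$ acts on $W$ by $T^*hT$. Lemma \ref{lemequiv} and Theorem \ref{thmext}(i) also give
\begin{equation}\label{fix}
V_x^{\fix}=\{v\in V_x\mid hv=v\text{ for all }h\in H_x^x\}\qquad\text{for }V\text{ in }c^*\cD_H.
\end{equation}

\subsection{Classifying Groupoid Compactifications}

For $V\in\cD_G(U)$ consider the triples $(y,x,a)$ with $(y,x)\in R_U$ and $a\colon V_x\to V_y$ unitary. They form a proper space over $R_U$. Its extension by points to $R$ is a proper groupoid $\mathrm U(V)$ over $M$, and the action gives a continuous homomorphism $G\to\mathrm U(V)$.

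Given a grouplike subsheaf $\cF$, form the fiber product over $R$ of all $\mathrm U(V)$ with $V$ in $\cF$. Let $H_\cF$ be its smallest closed subgroupoid containing the image of $G$. Together with the natural map $c_\cF\colon G\to H_\cF$, this is a compactification.

\begin{theorem}\label{thmcomp}
The assignments $(H,c)\mapsto c^*\cD_H$ and $\cF\mapsto(H_\cF,c_\cF)$ define an equivalence between the category of compactifications of $G$ and the opposite of the ordered set of grouplike subsheaves of $\cD_G$. A compactification is open if and only if its subsheaf is well-supported.
\end{theorem}
\begin{proof}
\emph{Recovering the subsheaf.} Let $H=H_\cF$. The coordinate projections show that $\cF\subseteq c_\cF^*\cD_H$, and that the fibers $V_x$ of members of $\cF$ separate the points of $H_x^x$. Let $W$ be a representation of $H_U$ and let $x\in M_U$. By (P2) there is an $H_x^x$-equivariant isometry $W_x\to V_x$ for some $V$ in $\cF$. By Theorem \ref{thmext}(i), applied to $\operatorname{Hom}(W,V)$, it extends to an intertwiner $T$ over some $M_{U'}\ni x$. The set where $T$ is injective is open and $R$-saturated, and on it $T(T^*T)^{-1/2}$ is an isometric intertwiner. So $W$ belongs to $\cF$ near $\pi(x)$. As $x$ was arbitrary, $W\in\cF(U)$.

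\emph{Recovering the compactification.} Let $\cF=c^*\cD_H$. The actions of $H$ define a continuous homomorphism from $H$ to the fiber product of the $\mathrm U(V)$. It is injective by Theorem \ref{thmext}(ii) and (P1), and hence a closed embedding. Since $c(G)$ generates $H$, its image is $H_\cF$.

\emph{Morphisms.} A morphism $H_1\to H_2$ gives $c_2^*\cD_{H_2}\subseteq c_1^*\cD_{H_1}$. An inclusion $\cF_2\subseteq\cF_1$ gives a morphism $H_{\cF_1}\to H_{\cF_2}$ by projection. Since morphisms are unique, the equivalence follows.

\emph{Open implies well-supported.} Let $V$ be in $c^*\cD_H$. The function $x\mapsto\dim V_x^{\fix}$ is lower semicontinuous by its definition. Suppose that $x_\alpha\to x$ and that each $V_{x_\alpha}^{\fix}$ contains an orthonormal $l$-tuple. Along a subnet these tuples converge to an orthonormal tuple in $V_x$. By openness, each $h\in H_x^x$ is a limit of elements of $H_{x_\beta}^{x_\beta}$. By \eqref{fix} the limit tuple lies in $V_x^{\fix}$. So the function is also upper semicontinuous.

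\emph{Well-supported implies open.} For $(y,x)\in R$ let $\lambda_{y,x}$ be the $H_x^x$-invariant probability measure on $H_x^y$. Suppose that $H$ is not open. Then there are an open set $O\subseteq H$ meeting some $H_x^y$, and a net $(y_\alpha,x_\alpha)\to(y,x)$ in $R$, such that $O$ meets no $H_{x_\alpha}^{y_\alpha}$. By properness we may assume that $\lambda_{y_\alpha,x_\alpha}$ converges weakly to a probability measure $\mu$ on $H_x^y\setminus O$.

Let $V$ be in $c^*\cD_H$ and defined near $\pi(x)$. Choose invariant sections $v_1,\dots,v_l$ whose values at $x$ form a basis of $V_x^{\fix}$. After shrinking and applying Gram--Schmidt, they are orthonormal at every point. By hypothesis they span $V_{x'}^{\fix}$ for $x'$ near $x$. For such $x'$, equation \eqref{fix} gives
\[
\int h\,\mathrm d\lambda_{y',x'}(h)=\sum_i\langle\,\cdot\,,v_i(x')\rangle\,v_i(y')
\]
as operators $V_{x'}\to V_{y'}$. Passing to the limit, we get $\int h\,\mathrm d\mu=\int h\,\mathrm d\lambda_{y,x}$ on $V_x$. By Theorem \ref{thmext}(ii), every object of $\Rep(H_x^x)$ is such a $V_x$. So $\mu=\lambda_{y,x}$ by (P1). This is impossible, because $\lambda_{y,x}$ has full support.
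\end{proof}

In particular, every compactification is a quotient of the \textbf{Bohr compactification} $\bG\coloneqq H_{\cD_G}$. Among open compactifications there is in general no largest one \cite[Subsection 3.3]{AHK}.

\begin{example}\label{exstar}
Theorem \ref{thmcomp} fails without \eqref{star}. Let $\Psi=\N\cup D$ be an Isbell--Mr\'owka space: it is locally compact, $\N$ is dense, and $D$ is closed and discrete of cardinality $\mathfrak c$. A locally constant rational function on an open set $W\supseteq D$ is determined by its restriction to $W\cap\N$. There are only $\mathfrak c$ such restrictions, so some $\gamma\colon D\to\{0,1\}$ extends to no such function.

Let $M=\Psi\times S^2$ and $A=D\times S^2$. Let $P\to A$ be the principal $\T$-bundle with Chern number $\gamma(w)$ on $\{w\}\times S^2$. Glue the gauge groupoid $(P\times P)/\T$ to the group bundle $M\times\T$ along their common closed subgroupoid $A\times\T$. The result is a proper groupoid $G$ in which $A$ is one orbit.

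Let $V$ be a representation over a saturated neighborhood of $A$. This neighborhood contains a set $W\times S^2$ with $W\supseteq D$ open. Let $V_j$ be the subbundle on which $\T$ acts with weight $j$, and let $d_j$ be its rank on $A$. The Chern number of $V_j$ on $\{w\}\times S^2$ is locally constant in $w\in W$. On $D$ it equals $jd_j\gamma$, up to a global sign. Hence $jd_j=0$ for all $j$, so the isotropy over $A$ acts trivially. The compactifications $G$ and $H_{\cD_G}$ are therefore not isomorphic, although both have the subsheaf $\cD_G$.
\end{example}

\section{Classification of Systems with Relative Discrete Spectrum}\label{secsys}

\subsection{Systems with Relative Discrete Spectrum}

\begin{definition}
A \textbf{system} is a proper space $K$ over $M$, whose projection $q\colon K\to M$ is open and surjective, together with a continuous action of $G$. Morphisms are continuous equivariant maps over $M$.

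An \textbf{eigenfunction} of type $V\in\cD_G(U)$ is a continuous $G_U$-equivariant map $f\colon K_U\to V$ over $M_U$. The space of these is denoted by $\mathrm E_K(V)$. The system has \textbf{relative discrete spectrum} if the eigenfunctions separate the points of each fiber $K_x$.
\end{definition}

In \cite{AHK} only eigenfunctions of rank one are admitted. Lemma \ref{lemabelian} below compares the two notions.

\begin{theorem}\label{thmrep}
Let $K$ be a system and $\cF$ a grouplike subsheaf. The action on $K$ factors through $H_\cF$ if and only if the eigenfunctions with types in $\cF$ separate the points of each fiber. In particular, $K$ has relative discrete spectrum if and only if its action factors through a compactification, or equivalently through $\bG$.
\end{theorem}
\begin{proof}
Write $H=H_\cF$. Suppose that $H$ acts, and let $k\neq k'$ in $K_x$. By (P1) these points are separated by an $H_x^x$-equivariant map from $K_x$ to a representation of $H_x^x$. By Theorem \ref{thmext}(ii), this representation is $V_x$ for some $V\in\cF(U)$, with $M_U$ $\sigma$-compact. The map is then an invariant section of $q^*V$ over the compact set $K_x$. By Theorem \ref{thmext}(i) for $H_U\ltimes K_U$, it extends to an eigenfunction.

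Conversely, let $\Gamma$ be the set of triples $(h,k,k')$ with $h\in H$, $k\in K_{s(h)}$ and $k'\in K_{r(h)}$, such that $f(k')=hf(k)$ for every eigenfunction $f$ with type in $\cF$ that is defined at $k$. This set is closed. By hypothesis, for fixed $h$ each of $k,k'$ determines the other.

Let $S$ be the set of $h$ for which $\Gamma$ defines a bijection $K_{s(h)}\to K_{r(h)}$. It is a subgroupoid containing $c_\cF(G)$. We show that it is closed. Let $h_\alpha\to h$ with $h_\alpha\in S$, and let $k\in K_{s(h)}$. Since $q$ is open, there are $(h_\beta,k_\beta,k_\beta')\in\Gamma$ along a subnet with $k_\beta\to k$. Since $q$ is proper, we may assume $k'_\beta\to k'$, and then $(h,k,k')\in\Gamma$. The same argument applies with $k$ and $k'$ interchanged, so $h\in S$. Thus $S=H$, and $\Gamma$ is the graph of an action. The action is continuous because $\Gamma$ is closed.
\end{proof}

Eigenfunctions can be restricted, tensored, conjugated, and composed with intertwiners. A \textbf{multiplicative transformation} $\theta\colon\mathrm E_K\to\mathrm E_{K'}$ is a family of linear maps $\mathrm E_K(V)\to\mathrm E_{K'}(V)$ that commutes with these four operations and preserves the constant function $1$. The next uniqueness result requires no ergodicity.

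\begin{theorem}\label{thmunique}
Let $K$ and $K'$ have relative discrete spectrum. Every multiplicative transformation $\theta\colon\mathrm E_K\to\mathrm E_{K'}$ is given by $\theta f=f\circ\Phi$ for a unique morphism $\Phi\colon K'\to K$. In particular, $K\cong K'$ if and only if $\mathrm E_K\cong\mathrm E_{K'}$.
\end{theorem}
\begin{proof}
Fix $k'\in K'_x$ and $f\in\mathrm E_K(V)$ defined over $x$. We claim that $w\coloneqq(\theta f)(k')$ lies in $f(K_x)$. Let $L\coloneqq(\bG)_x^x$. By Lemma \ref{lemequiv}, the compact set $f(K_x)$ is $L$-invariant. If it does not contain $w$, then polynomial approximation and averaging give an $L$-invariant real polynomial $Q$ on $V_x$ that is positive on $f(K_x)$ and negative at $w$. For large $l$ we can write
\[
Q(v)=t(v^{[l]}),\qquad v^{[l]}\coloneqq\bigoplus_{0\le a,b\le l}v^{\otimes a}\otimes\bar v^{\otimes b},
\]
with an $L$-invariant linear functional $t$. By Theorem \ref{thmext}(i), $t$ extends near $\pi(x)$ to an intertwiner $T$ with values in $\one$.

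The function $\psi\coloneqq\operatorname{Re}T(f^{[l]})$ is $\bG$-invariant and positive on $K_x$. The set of $y$ with $\psi>0$ on $K_y$ is saturated, and it is open by properness. Over this set $\psi=\phi\bar\phi$ with $\phi=\sqrt\psi\in\mathrm E_K(\one)$. Thus $Q(w)=(\theta\psi)(k')=|(\theta\phi)(k')|^2\ge0$, a contradiction. This proves the claim.

Apply the claim to finite direct sums of eigenfunctions. By compactness of $K_x$ we obtain a point $\Phi(k')\in K_x$ with $f(\Phi(k'))=(\theta f)(k')$ for all $f$ defined over $x$. Since eigenfunctions separate points, $\Phi(k')$ is unique and $\Phi$ is equivariant. The graph of $\Phi$ is closed, so $\Phi$ is continuous.
\end{proof}

\subsection{Relatively Ergodic and Normal Systems}

\begin{definition}
A system $K$ is \textbf{relatively ergodic} if, for every $U$, each invariant continuous function on $K_U$ is constant on the fibers of $q$.

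The \textbf{point spectrum} $\spec(K)$ consists of those $V\in\cD_G(U)$ such that, for each $k\in K_U$, every vector of $V_{q(k)}$ is the value at $k$ of an eigenfunction of type $V$ defined over a neighborhood of $\pi(q(k))$.

The system is \textbf{normal} if it is relatively ergodic and the eigenfunctions with types in $\spec(K)$ separate the points of each fiber.
\end{definition}

In a relatively ergodic system, the invariant continuous functions on $K_U$ are the continuous functions on $U$. For a group bundle, multiplying by cutoff functions on $M$ shows that it suffices to test bounded functions with $U=M$, as in \cite{AHK}. The point spectrum is a grouplike subsheaf, because eigenfunctions are preserved by the four operations above.

A \textbf{principal space} of a compactification $H$ is a proper space $K$ over $M$, with non-empty fibers and a continuous action of $H$, such that each $H_x^x$ acts simply transitively on $K_x$.

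\begin{theorem}\label{thmnormal}
Let $(H,c)$ be a compactification.
\begin{enumerate}[(i)]
\item A system whose action factors through $H$ is relatively ergodic if and only if each $H_x^x$ acts transitively on $K_x$.
\item A principal space of $H$ is open over $M$ if and only if $H$ is open. In this case it is a normal system with point spectrum $c^*\cD_H$.
\item Every normal system $K$ is a principal space of $H_{\spec(K)}$. In particular, $\spec(K)$ is well-supported.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) By Lemma \ref{lemequiv}, invariant functions are $H$-invariant, so transitivity implies relative ergodicity. If $H_x^x$ is not transitive, then $K_x$ carries a non-constant $H_x^x$-invariant continuous function. By Theorem \ref{thmext}(i), it extends to an invariant function on some $K_U$.

(iii) Let $\cF=\spec(K)$. By Theorem \ref{thmrep} and (i), $H_\cF$ acts on $K$ and is transitive on fibers. Suppose $hk=k$ with $k\in K_x$. By Lemma \ref{lemequiv}, $h$ fixes $f(k)$ for every eigenfunction $f$ with type $V$ in $\cF$. These values fill $V_x$. So all coordinates of $h$ are trivial, and $h=1_x$. The last assertion will follow from the first part of (ii) and Theorem \ref{thmcomp}.

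(ii) Suppose that $q$ is open. Let $h\in H_x^y$ and $(y_\alpha,x_\alpha)\to(y,x)$ in $R$, and pick $k\in K_x$. Along a subnet, choose $k_\beta\to k$ over $x_\beta$ and $k_\beta'\to hk$ over $y_\beta$. Write $k'_\beta=h_\beta k_\beta$. By properness we may assume $h_\beta\to h'$. Then $h'k=hk$, so $h'=h$. Thus $H$ is open.

Conversely, suppose that $H$ is open. Let $x_\alpha\to x$ and $k\in K_x$. Along a subnet, arbitrarily chosen points $k_\beta\in K_{x_\beta}$ converge to $h^{-1}k$ for some $h\in H_x^x$. Along a further subnet there are $h_\beta\in H_{x_\beta}^{x_\beta}$ with $h_\beta\to h$. Then $h_\beta k_\beta\to k$, so $q$ is open.

In this case, $H\ltimes K$ has trivial isotropy. Theorem \ref{thmext}(i), applied to one-point sets, gives $c^*\cD_H\subseteq\spec(K)$. So $K$ is normal by (i) and Theorem \ref{thmrep}. By (iii) it is also principal for $H_{\spec(K)}$. The morphism $H_{\spec(K)}\to H$ is compatible with the two actions by Lemma \ref{lemequiv}. It is therefore bijective, and $\spec(K)=c^*\cD_H$.
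\end{proof}

\subsection{A Halmos--von Neumann Theorem for Groupoids}

We now introduce the invariant that takes the place of the section hypothesis.

\begin{definition}
A \textbf{fiber functor} $\omega$ on a grouplike subsheaf $\cF$ is a family of symmetric tensor functors from $\cF(U)$ to the Hermitian vector bundles on $U$. They are required to be $\mathrm C(U)$-linear, to preserve adjoints and to have unitary structure maps. They also come with unitary tensor isomorphisms $\omega(V)|_{U'}\cong\omega(V|_{M_{U'}})$ that are compatible with iterated restriction. An \textbf{isomorphism} of fiber functors is a family of unitary tensor isomorphisms compatible with restriction.
\end{definition}

Let $K$ be normal and let $V$ be in $\spec(K)$. Given $k\in K$, choose eigenfunctions $f_1,\dots,f_d$ of type $V$ whose values at $k$ form a basis. Inner products of eigenfunctions are continuous functions on open subsets of $N$. After shrinking and applying Gram--Schmidt, the $f_i$ therefore form an orthonormal basis at every point, and each eigenfunction equals $\sum_i\langle f,f_i\rangle f_i$. So the eigenfunctions of type $V$ are the sections of a Hermitian vector bundle $\omega_K(V)$, and evaluation at $k$ is a unitary
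\[
\mathrm{ev}_k\colon\omega_K(V)_{\pi(q(k))}\to V_{q(k)}.
\]
With the pointwise tensor product, $\omega_K$ is a fiber functor on $\spec(K)$.

\begin{theorem}\label{thmmain}
The map $K\mapsto(\spec(K),[\omega_K])$ is a bijection from the isomorphism classes of normal systems onto the pairs $(\cF,[\omega])$, where $\cF$ is a well-supported grouplike subsheaf of $\cD_G$ and $[\omega]$ is an isomorphism class of fiber functors on $\cF$.
\end{theorem}
\begin{proof}
Fix such a pair and let $H=H_\cF$, which is open. For $n\in N$ let $\cF_n$ be the category whose objects are the members of $\cF$ defined near $n$, with germs of intertwiners as morphisms. For $x\in\pi^{-1}(n)$ we have two tensor functors on $\cF_n$, namely $\omega_n\colon V\mapsto\omega(V)_n$ and $V\mapsto V_x$. Let $K_\omega$ be the set of pairs $(x,a)$, where $a=(a_V)$ is a unitary tensor isomorphism from the first functor to the second.

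\emph{Topology.} For $V\in\cF(U)$, the unitaries $\omega(V)_{\pi(x)}\to V_x$ form a proper space over $M_U$. Extend these spaces by points to $M$ and take their fiber product. Then $K_\omega$ is a subset of this product. Each of its defining conditions is a closed condition imposed over an open subset of $M$. So $K_\omega$ is closed, and hence proper over $M$. The groupoid $H$ acts continuously on it by $(ha)_V\coloneqq h\circ a_V$.

\emph{The space is principal.} By Theorem \ref{thmext}, the functor $\cF_n\to\Rep(H_x^x)$, $V\mapsto V_x$, is full and essentially surjective. Let $T$ be an intertwiner with $T_x=0$. Its pointwise norm is a continuous function $t$ near $n$ with $t(n)=0$, and $S\coloneqq(t^2-T^*T)^{1/2}$ is an intertwiner. Hence
\[
\omega(T)^*\omega(T)+\omega(S)^*\omega(S)=t^2,
\]
which gives $\omega(T)_n=0$. So $\omega_n$ descends to the quotient of $\cF_n$ by the morphisms vanishing at $x$, and this quotient is equivalent to $\Rep(H_x^x)$. By (T), the fiber $(K_\omega)_x$ is non-empty and $H_x^x$ acts simply transitively on it. By Theorem \ref{thmnormal}, $K_\omega$ is a normal system with point spectrum $\cF$.

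\emph{The constructions are mutually inverse.} A local section $\xi$ of $\omega(V)$ gives the eigenfunction $(x,a)\mapsto a_V\xi(\pi(x))$. The resulting map $\omega(V)\to\omega_{K_\omega}(V)$ is unitary on each fiber, natural, and compatible with tensor products and restrictions. So $\omega\cong\omega_{K_\omega}$.

For a normal system $K$, the map $k\mapsto(q(k),\mathrm{ev}_k)$ from $K$ to $K_{\omega_K}$ is continuous and $H_{\spec(K)}$-equivariant. Both spaces are principal, so the map is bijective and hence an isomorphism. Finally, both constructions preserve isomorphism.
\end{proof}

Suppose that $\pi$ has a continuous section $\eta\colon N\to M$. For a group bundle, $\eta$ is the identity. If $N$ is a point, $\eta$ is a base point. A \textbf{pointed system} is a system with a continuous map $\tau\colon N\to K$ such that $q\tau=\eta$, and morphisms of pointed systems preserve $\tau$.

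For a compactification $H$ put $H_\eta\coloneqq s^{-1}(\eta(N))$, with projection $r$ and with $H$ acting by left multiplication. This is a principal space. It is proper because $\eta(N)=\{x\mid\eta\pi(x)=x\}$ is closed and the preimage of a compact set $C$ lies in $(r,s)^{-1}(C\times\eta\pi(C))$. If $H$ is open, we call $H_\eta$ a \textbf{rotation system}. It is pointed by $n\mapsto1_{\eta(n)}$.

\begin{theorem}\label{thmpointed}
For a continuous section $\eta$ of $\pi$, the functors $H\mapsto H_\eta$ and $K\mapsto\spec(K)$ give equivalences between
\begin{enumerate}[(i)]
\item the category of open compactifications of $G$,
\item the category of pointed normal systems, and
\item the opposite of the ordered set of well-supported grouplike subsheaves of $\cD_G$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{thmnormal}, $H_\eta$ is normal with point spectrum $c^*\cD_H$. If $(K,\tau)$ is a pointed normal system and $H=H_{\spec(K)}$, then $h\mapsto h\tau(\pi(s(h)))$ is a continuous equivariant bijection $H_\eta\to K$. It is therefore an isomorphism.

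A morphism $K_1\to K_2$ of pointed normal systems is $\bG$-equivariant by Lemma \ref{lemequiv}, so it is unique by transitivity. Pulling back eigenfunctions along it gives $\spec(K_2)\subseteq\spec(K_1)$. Conversely, this inclusion gives a morphism of compactifications, which restricts to the rotation systems. Theorem \ref{thmcomp} now completes the proof.
\end{proof}

\begin{corollary}\label{corstone}
Let $M$ be compact and $N$ extremally disconnected. Then normal systems are determined by their point spectra, every well-supported grouplike subsheaf is the point spectrum of one, and all of them are rotation systems.
\end{corollary}
\begin{proof}
By Gleason's theorem \cite{Gle}, $N$ is projective among compact spaces. So $\pi$ has a section $\eta$, and $\eta$ lifts to every system.
\end{proof}

In general there may be no fiber functor at all, even for extensions of group actions.

\begin{example}\label{exreal}
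Let $M\to S^2$ be the non-trivial principal $\mathrm{SO}(3)$-bundle and let $G=\mathrm{SU}(2)\ltimes M$. Then $N=S^2$ and $G\to R$ is a double covering. So $G$ is an open compactification of itself, and $\cD_G$ is well-supported. A normal system with point spectrum $\cD_G$ would be a principal $\mathrm{SU}(2)$-bundle $K\to S^2$ with $K/\{\pm1\}=M$. Every such bundle over $S^2$ is trivial, so $M\to S^2$ would have a section. Hence $\cD_G$ is not the point spectrum of any normal system.
\end{example}

\subsection{Abelian Group Bundles}

Let $p\colon G\to M$ be an open abelian group bundle, so that $N=M$. Let $\cD_p$ be the sheaf of continuous homomorphisms $\chi\colon G_U\to\T$. A \textbf{scalar eigenfunction} with eigenvalue $\chi$ is a function $f\in\mathrm C(K_U)$ with $f(gk)=\chi(g)f(k)$. The convention of \cite{AHK} differs from this by a conjugation, which is immaterial. By \cite[Subsection 4.1]{AHK}, a system has relative discrete spectrum in their sense if and only if the scalar eigenfunctions separate the points of each fiber.

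\begin{lemma}\label{lemabelian}
A system is normal if and only if it is relatively ergodic and the scalar eigenfunctions separate the points of each fiber. In this case the $\T$-valued ones already do so.
\end{lemma}
\begin{proof}
Let $K$ be relatively ergodic, and let a scalar eigenfunction $f$ separate two points of $K_x$. Then $|f|$ is a continuous function on the base that does not vanish at $x$. Near $x$, the eigenvalue of $f$ therefore lies in $\spec(K)$, and $f/|f|$ separates the two points. This proves sufficiency and the last assertion.

Conversely, let $K$ be a principal space of an open compactification $H$. The elements $h\in H$ that commute with $c(G_{s(h)})$ form a subgroupoid, which is closed because $p$ is open. So it equals $H$. The central elements form a subgroupoid, which is closed because $H$ is open and which contains $c(G)$ by the previous step. Hence $H$ is abelian.

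Given $h\neq1_x$ in $H_x^x$, choose a character that is non-trivial at $h$. By Theorem \ref{thmext}(ii) it extends to a line bundle, which we trivialize near $x$. This gives a local character in $\spec(K)$. Any of its eigenfunctions that is non-zero at $k$ separates $k$ from $hk$.
\end{proof}

For a normal system $K$ let $\Lambda_K\subseteq\cD_p$ be the sheaf of characters in $\spec(K)$. It is well-supported by Theorem \ref{thmnormal}. It consists of the characters that locally have a $\T$-valued eigenfunction, so it is the sheafification of the point spectrum of \cite{AHK}. Let $\cE_K(U)$ be the group of $\T$-valued scalar eigenfunctions on $K_U$. By relative ergodicity, passing to the eigenvalue gives an exact sequence of sheaves of abelian groups
\[
1\longrightarrow\CT\longrightarrow\cE_K\longrightarrow\Lambda_K\longrightarrow1.
\]
Let $e_K\in\Ext^1(\Lambda_K,\CT)$ be its class.

\begin{theorem}\label{thmabelian}
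For relatively ergodic systems over $p$ with relative discrete spectrum in the sense of \cite{AHK}, the following assertions hold.
\begin{enumerate}[(i)]
\item Two such systems $K,K'$ are isomorphic if and only if $\Lambda_K=\Lambda_{K'}$ and $e_K=e_{K'}$.
\item The pairs $(\Lambda_K,e_K)$ are exactly the pairs consisting of a well-supported subsheaf $\Lambda\subseteq\cD_p$ and an element of $\Ext^1(\Lambda,\CT)$.
\item Every such system is a principal space of an open compactification. It is a rotation system if and only if it has a continuous section, and this holds if and only if $e_K=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\Lambda$ be well-supported and let $1\to\CT\to\cE\to\Lambda\to1$ be an extension. Write $\chi_\xi$ for the image in $\Lambda$ of a section or germ $\xi$ of $\cE$. We use the following result of \cite[Subsection 3.3]{AHK}. The duals of the stalks $\Lambda_x$ form an open compactification $(H,c)$, with $c(g)(\chi)=\chi(g)$. Its local characters are the evaluations at sections of $\Lambda$, and they pull back to exactly $\Lambda$.

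Let $K_\cE$ be the set of pairs $(x,\kappa)$, where $\kappa\colon\cE_x\to\T$ is a homomorphism with $\kappa(\phi)=\phi(x)$ for all germs $\phi$ of $\CT$ at $x$. For $\xi\in\cE(U)$ define $\hat\xi(x,\kappa)\coloneqq\kappa(\xi_x)$. These functions identify $K_\cE$ with a closed subset of the fiber product of the spaces $(U\times\T)^+$, one for each $\xi$. So $K_\cE$ is proper over $M$. Its fibers are non-empty because $\T$ is divisible. The formula
\[
(h\kappa)(\xi)\coloneqq h(\chi_\xi)\kappa(\xi)
\]
defines a continuous action of $H$ that is simply transitive on fibers. By Theorem \ref{thmnormal}, $K_\cE$ is a normal system with $\Lambda_{K_\cE}=\Lambda$.

The map $\xi\mapsto\hat\xi$ is a morphism $\cE\to\cE_{K_\cE}$ that induces the identity on $\CT$ and on $\Lambda$. It is therefore an equivalence of extensions. This proves (ii).

For a normal system $K$, evaluation defines a morphism $K\to K_{\cE_K}$. It is injective by Lemma \ref{lemabelian}. It is $\bG$-equivariant by Lemma \ref{lemequiv}, and hence surjective by Theorem \ref{thmnormal}(i). So it is an isomorphism. Equivalent extensions give isomorphic systems $K_\cE$, and isomorphic systems give equivalent extensions. This proves (i).

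A section $\tau$ of $K$ gives the retraction $f\mapsto f\circ\tau$ of $\cE_K$ onto $\CT$. Conversely, a retraction $\varrho\colon\cE\to\CT$ gives the continuous section $x\mapsto(x,\ \xi\mapsto\varrho(\xi)(x))$ of $K_\cE$. Together with Theorems \ref{thmnormal} and \ref{thmpointed}, this proves (iii).
\end{proof}

\begin{examples}\label{exunique}
\begin{enumerate}[(i)]
\item Let $G=S^2\times\Z$, and let $\Lambda$ be generated by $(x,j)\mapsto\alpha^j$, where $\alpha\in\T$ has infinite order. Then $\Lambda$ is the constant sheaf $\Z$, and
\[
\Ext^1(\Lambda,\CT)=\mathrm H^1(S^2,\CT)\cong\mathrm H^2(S^2,\Z)\cong\Z.
\]
The corresponding systems are the rotations by $\alpha$ on the principal circle bundles over $S^2$. They are pairwise non-isomorphic, and only one of them has a section.
\item Let $q\colon\T^\N\to\T^\N$ be the squaring map, and let the trivial bundle with fiber $\bigoplus_\N\{\pm1\}$ act by sign changes. This system is normal. It has no local section, since every non-empty open set contains a full coordinate circle. So the first cohomology of the sheaf of sections of $H$, which describes locally trivial principal spaces, cannot replace $\Ext^1$ in Theorem \ref{thmabelian}.
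\end{enumerate}
\end{examples}

\begin{remark}
Two questions remain open here.
\begin{enumerate}[(i)]
\item For systems that are not normal, we have proved representation and uniqueness (Theorems \ref{thmrep} and \ref{thmunique}). We have no intrinsic description of the functors $\mathrm E_K$ that occur.
\item By Corollary \ref{corstone}, all the groups $\Ext^1(\Lambda,\CT)$ in Theorem A vanish when $M$ is compact and extremally disconnected. We do not know whether their vanishing for every $p$ characterizes these spaces among compact spaces.
\end{enumerate}
\end{remark}

\begin{thebibliography}{AHK26}
\bibitem[AHK26]{AHK} D. Anglewitz, P. Hermle and H. Kreidler, \emph{Compactifications of abelian group bundles and a topological Halmos--von Neumann-type theorem}, arXiv:2608.28335.
\bibitem[DM82]{DM} P. Deligne and J. S. Milne, \emph{Tannakian categories}, in: Hodge Cycles, Motives, and Shimura Varieties, Lecture Notes in Math. 900, Springer, 1982.
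\bibitem[Ede17]{Ede} N. Edeko, \emph{On the isomorphism problem for non-ergodic systems with discrete spectrum}, arXiv:1711.05452.
\bibitem[EJK23]{EJK} N. Edeko, A. Jamneshan and H. Kreidler, \emph{A Peter--Weyl theorem for compact group bundles and the geometric representation of relatively ergodic compact extensions}, arXiv:2302.13630.
\bibitem[EK20]{EK} N. Edeko and H. Kreidler, \emph{Uniform enveloping semigroupoids for groupoid actions}, arXiv:2009.13206.
\bibitem[Fol16]{Fol} G. B. Folland, \emph{A Course in Abstract Harmonic Analysis}, 2nd ed., CRC Press, 2016.
\bibitem[Gle58]{Gle} A. M. Gleason, \emph{Projective topological spaces}, Illinois J. Math. 2 (1958), 482--489.
\bibitem[HK22]{HK} P. Hermle and H. Kreidler, \emph{A Halmos--von Neumann theorem for actions of general groups}, arXiv:2204.07093.
\bibitem[Joh88]{Joh} B. E. Johnson, \emph{Approximately multiplicative maps between Banach algebras}, J. London Math. Soc. (2) 37 (1988), 294--316.
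\bibitem[M\"ug07]{Mug} M. M\"uger, \emph{Abstract duality theory for symmetric tensor $*$-categories}, appendix to H. Halvorson, \emph{Algebraic quantum field theory}, in: Philosophy of Physics, North-Holland, 2007.
\bibitem[Nes14]{Nes} S. Neshveyev, \emph{Duality theory for nonergodic actions}, M\"unster J. Math. 7 (2014), 413--437.
\bibitem[Sch19]{Sch} P. Scholze, \emph{Lectures on Condensed Mathematics} (joint work with D. Clausen), lecture notes, Bonn, 2019.
\bibitem[SW15]{SW} K. Schwieger and S. Wagner, \emph{Part I, Free actions of compact abelian groups on C*-algebras}, arXiv:1505.00688.
\bibitem[Tre24]{Tre} G. Trentinaglia, \emph{Almost representations of groupoids on Banach bundles}, arXiv:2406.00728.
\bibitem[Zim76]{Zim} R. J. Zimmer, \emph{Extensions of ergodic group actions}, Illinois J. Math. 20 (1976), 373--409.
\end{thebibliography}

\end{document}
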